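\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\ip}[1]{\langle #1 \rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\qand}{\quad\text{and}\quad}

\begin{document}

\title[Quadratic inequalities and ellipses]{Complete spectral sets,\\ quadratic inequalities and ellipses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davidson, Paulsen and Woerdeman computed the complete numerical radius norm of a unital homomorphism from its completely bounded norm. We show that the latter norm decides every quadratic matrix inequality on the image of the unit ball. Their formula and the complete Crouzeix theorem give $w(F(T))\le\frac54\|F\|_K$ for matrix polynomials $F$, whenever the numerical range of $T$ lies in the compact convex set $K$. We prove that $\frac54$, and likewise Crouzeix's constant $2$, can be lowered for $K$ if and only if $K$ is not an ellipse. The gain is independent of $T$ and $F$, and we bound it in terms of the distance from $K$ to an ellipse, with the optimal exponent.
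\end{abstract}

\maketitle
\stepcounter{section}

In 2016, Davidson, Paulsen and Woerdeman \cite{DPW} showed that two norms of a unital completely bounded homomorphism $\Phi$ of an operator algebra determine each other:
\begin{equation}\label{E:DPW}
 \|\Phi\|_{wcb}=\tfrac12\big(\|\Phi\|_{cb}+\|\Phi\|_{cb}^{-1}\big).
\end{equation}
Badea, Crouzeix and Klaja \cite{BCK} extended this to bounded homomorphisms and to the operator radii $w_\rho$. The chief application is the estimate $w(F(T))\le M\|F\|_{W(T)}$ for matrix polynomials. Crouzeix's theorem \cite{Cr07} gave $M=5.6$, and the theorem of Crouzeix and Palencia \cite{CP} gave $M=\sqrt2$. In 2026, Crouzeix's conjecture was proved by Jin \cite{Jin} and by Lorist and Schwenninger \cite{LS}, and its complete form by OpenAI \cite{OAI1,OAI2}. So one may now take $M=\frac54$, which is already best possible for the disc \cite{Drury}.

In this note, we strengthen both the identity and its application. We replace the numerical radius in \eqref{E:DPW} by an arbitrary quadratic matrix inequality, and we improve the constant $\frac54$ for every compact convex set for which it can be improved.

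We first fix some terminology. Write $W(T)$ for the numerical range of $T\in\cl B(\cl H)$ and $w(T)$ for its numerical radius. For a compact convex set $K\subset\bb C$ with non-empty interior, let $C(K)$ and $M(K)$ be the least constants such that
\[ \|F(T)\|\le C(K)\|F\|_K \qand w(F(T))\le M(K)\|F\|_K \]
for all operators $T$ with $W(T)\subset K$ and all square matrix polynomials $F$. Here $\|F\|_K=\max_K\|F(z)\|$. By an {\it ellipse} we mean the closed region bounded by an ellipse or a circle.

\medskip
{\bf Theorem \ref{T:ellipse}.}
{\it If $K$ is an ellipse, then $C(K)=2$ and $M(K)=\frac54$. For every other $K$, we have $C(K)<2$ and $M(K)<\frac54$. In all cases,
\[ C(K)\le 2-\frac{(1-\gamma^2)\delta^2}{1600}. \]}

The numbers $\gamma$ and $\delta$ are defined in Section~\ref{S:convex} from the exterior conformal map of $K$. One always has $\gamma<1$, while $\delta=0$ only for ellipses. No smoothness of the boundary is assumed, and the exponent of $\delta$ cannot be lowered.

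Now let $\cl A$ be a norm closed unital operator algebra, and let $\Phi:\cl A\to\cl B(\cl H)$ be a bounded homomorphism. We write $\Phi(A)$ for its entrywise action on a matrix $A$, and $\Phi^{(n)}$ for the resulting homomorphism of $\cl M_n(\cl A)$. The norms $\|\Phi\|_{cb}$ and $\|\Phi\|_{wcb}$ are the suprema of $\|\Phi(A)\|$ and $w(\Phi(A))$ over square contractions $A$ of all sizes.

Fix $p,q\ge1$, let $J=I_q\oplus(-I_p)$, and let $Q$ be a Hermitian scalar matrix of size $q+p$. For a $p\times q$ operator matrix $T$, put
\[ Q[T]=\begin{bmatrix}I\\T\end{bmatrix}^*(Q\otimes I)\begin{bmatrix}I\\T\end{bmatrix}. \]
Say that $\Phi$ {\it satisfies} $Q$ if $Q[\Phi(A)]\ge0$ for every contraction $A\in\cl M_{p,q}(\cl A)$, and that it does so {\it completely} if every $\Phi^{(n)}$ satisfies $Q$. Our extension of \eqref{E:DPW} reads as follows.

\medskip
{\bf Theorem \ref{T:main}.}
{\it Let $\Phi$ be a unital completely bounded homomorphism, and let $C=\|\Phi\|_{cb}$. Then $\Phi$ satisfies $Q$ completely if and only if there is a number $t\ge0$ such that $Q\ge tJ$ and $Q\ge C^2tJ$.}
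\medskip

The formulae of \cite{DPW} and \cite{BCK} correspond to particular $2\times2$ matrices $Q$. We also find the sharp substitute for \eqref{E:DPW} when there is no unit.

We close the introduction with some background. The passage between norms and radii by M\"obius maps comes from \cite{Drury,BCK}; we use matrix M\"obius maps together with the S-lemma of control theory \cite{PT07}. The constants of a fixed convex set are surveyed by Crouzeix \cite{Cr16}. Malman, Mashreghi, O'Loughlin and Ransford \cite{MMOR} showed that the scalar constant of each compact convex set is below $1+\sqrt2$. Putinar and Tsikalas \cite{PT} recently obtained complete constants below $2$ for sectors, and showed that the constant of a strip is $2$. To our knowledge, no bound below $2$ was known for any compact $K$. Matrices attaining the constant $2$ are a separate subject; see \cite[Section 10]{Cr16} and the references in \cite{ACV}.

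Our Lemma~\ref{L:first} is the argument of \cite{OAI1} with the remainder terms retained, and it uses the positive double layer kernel of \cite{DD}. The main new step is Lemma~\ref{L:second}, which recovers the shape of $K$ from those remainders. The examples for ellipses are simple modifications of Crabb's matrices \cite{Crabb}, and we claim no priority for them; see \cite{Lahwate} for recent work on Faber polynomials of operators with numerical range in an ellipse.

\section{The main theorem}

The starting point is that the inequalities satisfied by $\Phi$ have a large group of symmetries.

\begin{lemma}\label{L:mobius}
Let $\Phi$ be a unital bounded homomorphism, and let $g$ be a scalar matrix with $g^*Jg=J$. Then $\Phi$ satisfies $Q$ if and only if it satisfies $g^*Qg$.
\end{lemma}

\begin{proof}
Partition $g=[g_{ij}]$ in the same way as $J$. Since $gJg^*=J$ as well, we have $g_{11}g_{11}^*=I+g_{12}g_{12}^*$. Thus $g_{11}$ is invertible and $\|g_{11}^{-1}g_{12}\|<1$. Given a contraction $A\in\cl M_{p,q}(\cl A)$, the element $D=g_{11}+g_{12}A$ is therefore invertible in $\cl M_q(\cl A)$. With $B=(g_{21}+g_{22}A)D^{-1}$, we have
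\[ g\begin{bmatrix}I\\A\end{bmatrix}=\begin{bmatrix}I\\B\end{bmatrix}D
 \qand D^*(I-B^*B)D=I-A^*A\ge0. \]
So $B$ is a contraction. Applying $\Phi$ to the first identity gives
\[ (g^*Qg)[\Phi(A)]=\Phi(D)^*\,Q[\Phi(B)]\,\Phi(D). \]
This proves one implication, and the other follows by using $g^{-1}$.
\end{proof}

For $C\ge1$, call $Q$ {\it $C$-admissible} if $Q\ge tJ$ and $Q\ge C^2tJ$ for some $t\ge0$. The set $\{t\ge0:Q\ge tJ\}$ is convex, closed and bounded by $\|Q\|$. Hence $C$-admissibility persists when $C$ is decreased, and under limits in $C$ and $Q$.

\begin{thm}\label{T:main}
Let $\Phi$ be a unital bounded homomorphism of $\cl A$, and let $m=\max\{p,q\}$.
\begin{enumerate}
\item If $\Phi$ satisfies $Q$, then $Q$ is $\|\Phi\|$-admissible.
\item If $Q$ is $\|\Phi^{(m)}\|$-admissible, then $\Phi$ satisfies $Q$.
\item If $\Phi$ is completely bounded, then it satisfies $Q$ completely if and only if $Q$ is $\|\Phi\|_{cb}$-admissible.
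\end{enumerate}
\end{thm}

\begin{proof}
Under either of the hypotheses (1) and (2), we have $Q\ge t_0J$ for some $t_0\ge0$. This is clear for (2). For (1), take $x\in\bb C^q$ and $y\in\bb C^p$ with $\|y\|\le\|x\|$. Some scalar contraction carries $x$ to $y$, and $\Phi$ is unital. So the quadratic form of $Q$ is non-negative wherever that of $J$ is. As $J$ also takes positive values, the S-lemma \cite{PT07} says exactly that $t_0$ exists.

Both hypotheses are inherited by $Q+\ep I$, and both conclusions survive as $\ep\to0$. So we may assume that $Q-t_0J$ is positive definite. Then $Q-t_0J$ and $J$ can be diagonalized by a single congruence $g$. By the law of inertia, we can rescale and reorder the columns of $g$ so that $g^*Jg=J$. This congruence preserves admissibility. By Lemma~\ref{L:mobius}, we may therefore suppose that
\[ Q=\diag(\alpha_1,\dots,\alpha_q,-\beta_1,\dots,-\beta_p). \]
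Let $\alpha=\min\alpha_i$ and $\beta=\max\{0,\beta_1,\dots,\beta_p\}$. For $t\ge0$, we have $Q\ge tJ$ exactly when $\beta\le t\le\alpha$. Thus $Q$ is $C$-admissible if and only if $C^2\beta\le\alpha$.

Suppose that $\Phi$ satisfies $Q$. Placing a contraction $a\in\cl A$ in the $(j,i)$ entry and zeros elsewhere, we get $\beta_j\|\Phi(a)x\|^2\le\alpha_i\|x\|^2$ for all $x\in\cl H$. So $\|\Phi\|^2\beta\le\alpha$, which is (1). If $\|\Phi^{(m)}\|^2\beta\le\alpha$ and $\|A\|\le1$, then
\[ Q[\Phi(A)]\ge\alpha I-\beta\,\Phi(A)^*\Phi(A)\ge0, \]
which is (2). Finally, (3) follows by applying (1) and (2) to each $\Phi^{(n)}$, since $\|\Phi^{(n)}\|$ increases to $\|\Phi\|_{cb}$.
\end{proof}

\begin{remark}\label{R:recover}
When $p=q=1$, parts (1) and (2) are converse to each other. Take $Q=\left[\begin{smallmatrix}2r&-1\\-1&0\end{smallmatrix}\right]$, so that $Q[T]=2(rI-\re T)$. For $t\ge0$, the inequality $Q\ge tJ$ means that $t>0$ and $t+t^{-1}\le2r$. So $Q$ is $C$-admissible exactly when $C+C^{-1}\le2r$. This gives \eqref{E:DPW}, as well as the version in \cite{BCK}:
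\[ \sup_{\|a\|\le1}w(\Phi(a))=\tfrac12\big(\|\Phi\|+\|\Phi\|^{-1}\big). \]
\end{remark}

Without a unit, neither norm in \eqref{E:DPW} determines the other. The following elementary bounds are what remains.

\begin{prop}
Let $\Phi$ be a completely bounded homomorphism, not necessarily unital, of any operator algebra, and let $C=\|\Phi\|_{cb}$. Then
\[ \tfrac12C\le\|\Phi\|_{wcb}\le\tfrac12(C+1). \]
Both bounds are attained for every $C\ge1$.
\end{prop}

\begin{proof}
The lower bound holds because $\|T\|\le2w(T)$. For the upper bound, assume that $C>0$, let $T=\Phi(A)$ with $\|A\|\le1$, and set $r=(1+C)^{-1}$. Since $\|T^k\|\le C$ for $k\ge1$,
\[ \|rT(I-rT)^{-1}\|\le\frac{Cr}{1-r}=1. \]
Thus $\|rTx\|\le\|x-rTx\|$ for all $x$, which says that $2r\re T\le I$. Multiplying $A$ by unimodular scalars gives $w(T)\le\frac12(C+1)$.

The map $E_{12}\mapsto CE_{12}$ on $\bb CE_{12}\subset\cl M_2$ attains the lower bound. The homomorphism of $\bb C$ sending $1$ to a $2\times2$ idempotent of norm $C$ attains the upper bound, because that idempotent has numerical radius $\frac12(C+1)$.
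\end{proof}

\section{The constant of a convex set}\label{S:convex}

Translation and dilation do not affect $C(K)$ or $M(K)$. So we may assume that the conformal map of $\{|\lambda|>1\}$ onto $\bb C\setminus K$ has the form
\[ h(\lambda)=\lambda+\sum_{j\ge1}a_j\lambda^{-j},
 \quad\text{and we set}\quad \delta=\sup_{j\ge2}\,(j-1)|a_j|. \]
Then $\delta=0$ if and only if $h=\lambda+a_1\lambda^{-1}$, that is, if and only if $K$ is an ellipse.

Integrals are taken with respect to normalized Lebesgue measure on $\bb T$. Let $H_+$ and $H_-$ be the closed spans in $L^2(\bb T)$ of the strictly positive and strictly negative powers of $\lambda$. We use the same symbols for their matrix valued versions. For a matrix $G$, let $|G|$ denote the Hilbert--Schmidt norm. For a matrix function, let $\|G\|_2=(\int|G|^2)^{1/2}$. A polynomial $f$ is identified with the function $f\circ h$ on $\bb T$.

We need some classical facts about convex $K$; see \cite{Pom,KP,PomBook}. The map $h$ extends to a Lipschitz homeomorphism of $\bb T$ onto $\partial K$. The function $\nu(\lambda)=\lambda h'(\lambda)$ is almost everywhere a non-zero outward normal, and on $\bb T$ we have
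\begin{equation}\label{E:geom}
 |h|\le2,\qquad|\nu|\le2,\qquad 0\le\re\big(\ol\nu(h-z)\big)\le8\quad\text{for }z\in K.
\end{equation}
(The bound on $\nu$ is Jensen's inequality applied to the Schwarz--Christoffel formula $\log h'=2\int\log(1-\zeta/\lambda)\,d\sigma(\zeta)$, in which $\sigma$ is a probability measure on $\bb T$ of mean zero.) In particular $\delta\le2$. Also $0=\int h$ is an interior point of $K$.

For $n\ge1$, the Faber polynomial $\varphi_n$ is the monic polynomial of degree $n$ for which $\varphi_n\circ h-\lambda^n\in H_-$. Define the double layer kernel and operator by
\[ k(\lambda,\mu)=2\re\frac{\nu(\mu)}{h(\mu)-h(\lambda)}\ge0,
 \qquad Nu(\lambda)=\int k(\lambda,\mu)u(\mu)\,d\mu. \]
Pommerenke's formula \cite{Pom} states that, except at the countably many corners,
\begin{equation}\label{E:faber}
 N1=1\qand \varphi_n\circ h=\lambda^n+N\lambda^n\quad\text{for }n\ge1.
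\end{equation}
The real function $\int k(\lambda,\cdot)\,d\lambda$ has mean $1$, and by \eqref{E:faber} it annihilates all positive powers. So it equals $1$, and $k$ has integral $1$ in each variable. Hence $N$ is a contraction on $L^2$, it maps $H_+$ into $H_-$, and
\begin{equation}\label{E:var}
 \|u\|_2^2-\|Nu\|_2^2=\iint k(\lambda,\mu)\,|u(\mu)-Nu(\lambda)|^2\,d\mu\,d\lambda.
\end{equation}
Let $\gamma$ be the norm of the restriction of $N$ to $H_+$. The same bound holds when $N$ acts entrywise on matrix functions.

\begin{lemma}\label{L:gap}
For every $K$, we have $\gamma<1$.
\end{lemma}

\begin{proof}
By \eqref{E:geom}, $k$ dominates the non-negative kernel
\[ k_0(\lambda,\mu)=\tfrac18\re\big(\ol{\nu(\mu)}(h(\mu)-h(\lambda))\big). \]
The corresponding operator $N_0$ has finite rank. Since $\int\nu=0$, the integral of $k_0$ in $\mu$ is the constant $c_0=\frac18(1-\sum j|a_j|^2)=\operatorname{area}(K)/(8\pi)>0$.

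Suppose that $u_n\in H_+$ are unit vectors with $\|Nu_n\|_2\to1$. We may assume that $u_n\to u$ weakly. By the Cauchy--Schwarz inequality and \eqref{E:var},
\[ \|N_0u_n-c_0Nu_n\|_2^2\le c_0\big(\|u_n\|_2^2-\|Nu_n\|_2^2\big)\to0. \]
As $N_0$ is compact, $Nu_n\to Nu$ in norm. Thus $\|Nu\|_2=1\ge\|u\|_2$.

Now \eqref{E:var} shows that, for almost every $\mu$, we have $u(\mu)=Nu(\lambda)$ for almost all $\lambda$ such that $h(\lambda)$ is off the tangent line at $h(\mu)$. Two lines cannot cover $\partial K$, so any two of these open sets of $\lambda$ intersect. Hence $u$ is constant. But $u\in H_+$, so $u=0$, a contradiction.
\end{proof}

For the next two lemmas, fix a matrix $T\in\cl M_n$ with $W(T)$ in the interior of $K$. Fix also a polynomial $F=\sum z^iF_i$ with $F_i\in\cl M_m$, $\|F\|_K\le1$ and $\kappa:=\|F(T)\|>0$. Identify $\bb C^n\otimes\bb C^m$ with $\cl M_{n,m}$. After transposing the coefficients, which does not change $\|F\|_K$, the operator $F(T)$ acts by $X\mapsto\sum T^iXF_i$. A pair of top singular vectors provides non-zero $X,Y\in\cl M_{n,m}$ with
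\begin{equation}\label{E:sing}
 \sum T^iXF_i=\kappa Y\qand\sum F_iY^*T^i=\kappa X^*.
\end{equation}

Set $R=\nu(h-T)^{-1}$ and $P=R+R^*$. Then $R$ is bounded and analytic for $|\lambda|>1$, and $R-I\in H_-$. Cauchy's formula gives $\int fR=f(T)$ for every scalar polynomial $f$. By \eqref{E:geom},
\begin{equation}\label{E:P}
 0\le(h-T)^*P(h-T)=2\re\big(\ol\nu(h-T)\big)\le16I.
\end{equation}
In particular $P\ge0$. With $X_1=X$ and $X_2=Y$, define
\begin{gather*}
 R_{ij}=X_i^*RX_j,\qquad P_{ij}=X_i^*PX_j=R_{ij}+R_{ji}^*,\\
 \rho_i=X_i^*X_i,\qquad \Delta=P^{1/2}(XX^*-YY^*)P^{1/2}.
\end{gather*}
Write $R_{ii}=\rho_i+U_i^*$ with $U_i\in H_+$. Then $P_{ii}=2\rho_i+U_i+U_i^*$, and we put
\[ s_i=\tfrac14\|P_{ii}\|_2^2=|\rho_i|^2+\tfrac12\|U_i\|_2^2. \]
Multiplying $X$ and $Y$ by a common scalar, we arrange that $s_1+s_2=1$.

\begin{lemma}\label{L:first}
We have $\kappa\le2$, $\|R_{21}\|_2^2\le2$ and $\kappa^2s_2\le2$. Moreover,
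\[ \|U_1\|_2^2+\|\Delta\|_2^2+2\|R_{12}\|_2^2\le\eta^2,
 \quad\text{where}\quad \eta=2\Big(\frac{2-\kappa}{1-\gamma^2}\Big)^{1/2}. \]
\end{lemma}

\begin{proof}
For a scalar polynomial $f$, \eqref{E:sing} and Cauchy's formula give $\int fFR_{21}=\kappa\int fR_{11}$ and $\int fR_{21}F=\kappa\int fR_{22}$. So for every matrix polynomial $G$,
\[ \int\tr(GFR_{21})=\kappa\int\tr(GR_{11}),\qquad
 \int\tr(FGR_{21})=\kappa\int\tr(GR_{22}). \]
These identities extend to the $L^2$ closure of the polynomials. By \eqref{E:faber}, this closure contains $G_i=\rho_i+\frac12(U_i+NU_i)$. Orthogonality of the constants, $H_+$ and $H_-$ yields
\[ \int\tr(G_iR_{ii})=s_i\qand\|G_i\|_2^2\le s_i-\tfrac14(1-\gamma^2)\|U_i\|_2^2. \]
Use $G_1$ in the first identity and $G_2$ in the second. Since $\|F\|_K\le1$, we obtain
\begin{equation}\label{E:CS}
 \kappa s_i\le\|G_i\|_2\|R_{21}\|_2\le s_i-\tfrac14(1-\gamma^2)\|U_i\|_2^2+\tfrac14\|R_{21}\|_2^2.
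\end{equation}

Expanding the trace gives $|\Delta|^2=|P_{11}|^2+|P_{22}|^2-2|P_{21}|^2$. The functions $R_{21}$ and $R_{12}^*$ have the same constant term $Y^*X$, and their remaining parts lie in $H_-$ and $H_+$ respectively. Therefore
\begin{equation}\label{E:off}
 \|R_{21}\|_2^2+\|R_{12}\|_2^2\le\|P_{21}\|_2^2=2-\tfrac12\|\Delta\|_2^2.
\end{equation}
So $\|R_{21}\|_2^2\le2$, and the first inequality in \eqref{E:CS} gives $\kappa^2s_2\le2$. Adding the two cases of \eqref{E:CS} and inserting \eqref{E:off}, we find
\[ (1-\gamma^2)\big(\|U_1\|_2^2+\|U_2\|_2^2\big)+\|\Delta\|_2^2+2\|R_{12}\|_2^2\le4(2-\kappa). \]
The remaining assertions follow.
\end{proof}

So far we have used that $P$ is positive. We now exploit the fact that $R$ is a resolvent, through the upper bound in \eqref{E:P} and the identity
\begin{equation}\label{E:res}
 (h-T)^*P=\ol hR+\ol\nu I-T^*R.
\end{equation}

\begin{lemma}\label{L:second}
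With $\eta$ as above, $\delta\le20\eta$.
\end{lemma}

\begin{proof}
Since $\delta\le2$, we may assume that $\eta\le\frac14$. Then $\kappa\ge2-\frac1{64}$, so $s_2\le2\kappa^{-2}<0.51$. Hence
\begin{equation}\label{E:rho}
 1\ge|\rho_1|^2=1-s_2-\tfrac12\|U_1\|_2^2>\tfrac25.
\end{equation}
Let $V=(h-T)X$ and $\Psi_i=V^*PX_i$, and consider the scalar function
\[ \psi=\tr\big(V^*P^{1/2}\Delta P^{1/2}X\big)=\tr(\Psi_1P_{11}-\Psi_2P_{21}). \]
We will show that $\psi$ is small, and then read off $a_j$ from its Fourier series.

By \eqref{E:P}, we have $0\le V^*PV\le16\rho_1$, and so $|V^*PV|\le16$. The Schatten $4$-norm of a matrix $S$ is $|S^*S|^{1/2}$. Thus it is at most $4$ for $P^{1/2}V$, and it equals $|P_{ii}|^{1/2}$ for $P^{1/2}X_i$. H\"older's inequality for the Schatten norms gives
\[ |\Psi_i|\le4|P_{ii}|^{1/2}\qand|\psi|\le4\,|\Delta|\,|P_{11}|^{1/2}. \]
Since $\int|P_{ii}|\le\|P_{ii}\|_2\le2$, it follows that
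\begin{equation}\label{E:psi}
 \|\Psi_i\|_2\le4\sqrt2\qand\int|\psi|\le4\sqrt2\,\|\Delta\|_2.
\end{equation}

Substitute $P_{11}=2\rho_1+U_1+U_1^*$ and $P_{21}=R_{21}+R_{12}^*$ into $\psi$. In the terms $2\Psi_1\rho_1$ and $\Psi_2R_{21}$, use \eqref{E:res} in the form
\begin{align*}
 \Psi_1&=(\ol h+\ol\nu)\rho_1+\ol hU_1^*-X^*T^*RX,\\
 \Psi_2&=\ol hR_{12}+\ol\nu X^*Y-X^*T^*RY.
\end{align*}
The result is
\begin{equation}\label{E:split}
 \psi=2|\rho_1|^2(\ol h+\ol\nu)+\chi+e,
\end{equation}
where
\begin{align*}
 \chi&=\tr\big(X^*T^*RY\,R_{21}-2X^*T^*RX\rho_1\big),\\
 e&=\tr\big(\Psi_1(U_1+U_1^*)+2\ol hU_1^*\rho_1-\Psi_2R_{12}^*-(\ol hR_{12}+\ol\nu X^*Y)R_{21}\big).
\end{align*}
The constant term of $R_{12}$ is $X^*Y$, so $|X^*Y|\le\|R_{12}\|_2$. We estimate the four terms of $e$ in order, using \eqref{E:geom}, \eqref{E:psi}, $|\rho_1|\le1$ and $\|R_{21}\|_2\le\sqrt2$:
\[ \int|e|\le8\|U_1\|_2+4\|U_1\|_2+4\sqrt2\,\|R_{12}\|_2+4\sqrt2\,\|R_{12}\|_2. \]

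Now fix $j\ge2$ and compare the coefficients of $\lambda^j$ in \eqref{E:split}. The function $\chi$ is bounded and analytic for $|\lambda|>1$, so it contributes nothing. The coefficient of $\lambda^j$ in $\ol h+\ol\nu$ is $(1-j)\ol{a_j}$. By Lemma~\ref{L:first} and the Cauchy--Schwarz inequality,
\begin{align*}
 2|\rho_1|^2(j-1)|a_j|&\le4\sqrt2\,\|\Delta\|_2+12\|U_1\|_2+8\sqrt2\,\|R_{12}\|_2\\
 &\le(32+144+64)^{1/2}\eta\le16\eta.
\end{align*}
Together with \eqref{E:rho}, this gives $(j-1)|a_j|\le20\eta$.
\end{proof}

\begin{thm}\label{T:ellipse}
Let $K$ be a compact convex set with non-empty interior. Then
\[ C(K)\le2-\frac{(1-\gamma^2)\delta^2}{1600}\qand
 M(K)\le\frac54-\frac{(1-\gamma^2)\delta^2}{4800}. \]
Each of the equalities $C(K)=2$ and $M(K)=\frac54$ holds if and only if $K$ is an ellipse.
\end{thm}

\begin{proof}
For a matrix $T$ with $W(T)$ in the interior of $K$, Lemma~\ref{L:second} says that $\delta^2\le1600(2-\kappa)/(1-\gamma^2)$, which is the required bound on $\kappa$.

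Let $T$ be any operator with $W(T)\subset K$, let $F$ have degree $d$, and let $x=(x_1,\dots,x_m)\in\cl H^m$. The compression $T_0$ of $T$ to the span of the vectors $T^ix_l$, $0\le i\le d$, satisfies $W(T_0)\subset K$ and $F(T_0)x=F(T)x$. Apply the matrix case to $rT_0$, and let $r$ increase to $1$. This proves the bound on $C(K)$.

Applying \eqref{E:DPW} to the homomorphisms $\Phi_T:f\mapsto f(T)$, defined on the closure of the polynomials in the norm $\|\cdot\|_K$, gives
\[ M(K)=\tfrac12\big(C(K)+C(K)^{-1}\big). \]
The function $\frac12(s+s^{-1})$ is increasing for $s\ge1$, and it is at most $\frac54-\frac\ep3$ at $s=2-\ep$ when $0\le\ep\le\frac12$. This proves the bound on $M(K)$. If $K$ is not an ellipse, then $\delta>0$, and Lemma~\ref{L:gap} shows that $C(K)<2$ and $M(K)<\frac54$.

Finally, suppose that $h=\lambda+a\lambda^{-1}$ with $|a|<1$, so that $K=\{\zeta+a\ol\zeta:|\zeta|\le1\}$. For $n\ge2$, let $Z_n$ be the forward shift on the orthonormal basis $e_0,\dots,e_n$ with weights $\sqrt2,1,\dots,1,\sqrt2$. The matrix $\re Z_n$ has non-negative entries and fixes the positive vector $(1,\sqrt2,\dots,\sqrt2,1)$, so its largest eigenvalue is $1$. By circular symmetry, $W(Z_n)=\ol{\bb D}$. Hence $T_n=Z_n+aZ_n^*$ has numerical range $K$. As $T_n$ is tridiagonal and $\varphi_n$ is monic of degree $n$,
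\[ \ip{\varphi_n(T_n)e_0,e_n}=\ip{Z_n^ne_0,e_n}=2. \]
On the other hand, $\varphi_n\circ h=\lambda^n+a^n\lambda^{-n}$, so $\|\varphi_n\|_K\le1+|a|^n$. Letting $n\to\infty$ gives $C(K)=2$, and therefore $M(K)=\frac54$.
\end{proof}

\begin{remark}
The exponent of $\delta$ is optimal. For small $t>0$, the map $h=\lambda+t\lambda^{-2}$ determines a convex set $K_t$ with $\delta=t$. Here $k=1+O(t)$ uniformly, so $\gamma=O(t)$.

Let $T$ be the cyclic $3\times3$ shift with weights $\sqrt2,\sqrt2,4t$. At $t=0$, the top eigenvalue of $\re(\zeta T)$, $|\zeta|=1$, is simple, with unit eigenvector $\frac12(1,\sqrt2\zeta,\zeta^2)$. So for small $t$ this eigenvalue is $1+t\re\zeta^3+O(t^2)$, uniformly in $\zeta$. Since $\re(\zeta h(\ol\zeta))=1+t\re\zeta^3$, comparison of support functions shows that $W(rT)\subset K_t$ for some $r=1-O(t^2)$.

For $f=z^2-2tz^5$, we have
\[ f\circ h=\lambda^2\big(1+2t(\lambda^{-3}-\lambda^3)\big)+O(t^2), \]
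and so $\|f\|_{K_t}=1+O(t^2)$. Since $T^3=8tI$ and $\|T^2\|\ge2$, we get $\|f(rT)\|\ge2-O(t^2)$. Thus $2-C(K_t)$ lies between two positive multiples of $t^2$.
\end{remark}

\section{Consequences}

We first record a version of \eqref{E:DPW} with matrix weights. The original formula is the case $k=1$, $L=S=1$.

\begin{cor}
Let $\Phi$ be a unital completely bounded homomorphism with $\|\Phi\|_{cb}=C$. Let $L,S\in\cl M_k$, with $L\ne0$ and $S$ invertible. Then
\[ \sup w\big((L\otimes I)\Phi(A)(S\otimes I)\big)
 =\frac12\,\inf_{t>0}\ \max_{s\in\{t,\,C^2t\}}\big\|sS^*S+s^{-1}LL^*\big\|, \]
where the supremum is over all $n$ and all contractions $A\in\cl M_k(\cl M_n(\cl A))$.
\end{cor}

\begin{proof}
The supremum is at most $r$ exactly when $\Phi$ completely satisfies
\[ Q=\begin{bmatrix}2r(SS^*)^{-1}&-(S^*)^{-1}L\\-L^*S^{-1}&0\end{bmatrix}. \]
By taking a Schur complement, we see that $Q\ge sJ$ with $s\ge0$ if and only if $s>0$ and $sS^*S+s^{-1}LL^*\le2rI$. Now apply Theorem~\ref{T:main}.
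\end{proof}

Combining the two theorems, we obtain a list of all the quadratic inequalities that follow from a numerical range in an ellipse.

\begin{cor}
Let $K$ be a compact convex set with non-empty interior. Then $Q$ is $C(K)$-admissible if and only if $Q[F(T)]\ge0$ for all $T$ with $W(T)\subset K$, all $n$, and all $pn\times qn$ matrix polynomials $F$ with $\|F\|_K\le1$.

If $Q\ge tJ$ and $Q\ge4tJ$ for some $t\ge0$, then these inequalities hold for every $K$. For an ellipse, this condition is also necessary.
\end{cor}

\begin{proof}
Apply Theorem~\ref{T:main} to each $\Phi_T$. The supremum of the norms $\|\Phi_T\|_{cb}$ is $C(K)$, and Theorem~\ref{T:ellipse} gives the last two statements.
\end{proof}

For a single operator, the conclusion is as follows.

\begin{cor}
Let $T\in\cl B(\cl H)$, and suppose that $K=\ol{W(T)}$ is not an ellipse. Then there is a constant $M<\frac54$, depending only on $K$, such that
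\[ w(F(T))\le M\|F\|_{W(T)} \]
for all matrix polynomials $F$. Moreover, $K$ is a complete spectral set for $STS^{-1}$, for some invertible $S$ with $\|S\|\,\|S^{-1}\|<2$.

In contrast, every ellipse is the numerical range of an operator for which the constants $2$ and $\frac54$ are optimal, even for scalar polynomials.
\end{cor}

\begin{proof}
If $K$ has empty interior, then $T$ is normal, and we take $M=1$ and $S=I$. Otherwise use Theorem~\ref{T:ellipse} and Paulsen's theorem \cite{Paulsen}, which states that a unital homomorphism $\Phi$ is made completely contractive by a similarity of condition number $\|\Phi\|_{cb}$.

For an ellipse, let $T=\bigoplus_{n\ge2}T_n$, with $T_n$ as in the proof of Theorem~\ref{T:ellipse}. Then $W(T)=K$ and $\|\Phi_T\|=2$, and Remark~\ref{R:recover} gives the constant $\frac54$.
\end{proof}

We have not determined the exact value of $C(K)$ for any $K$ other than an ellipse, and we have made no attempt to optimize the number $1600$. For the equilateral triangle and the square, Crouzeix \cite{Cr16} gives the lower bounds $1.7666$ and $1.854$. Theorem~\ref{T:ellipse} shows that both constants are less than $2$.

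\end{document}
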